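# Affine threefolds with trivial Makar-Limanov–Freudenburg invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta and Gupta proved that $\mathbb A^3$ is the only factorial affine threefold with $ML^*=k$. We show that this is the rank zero case of a classification. A locally factorial affine threefold with $ML^*=k$ and torsion-free class group is determined by its class group and canonical class, and we list all such threefolds. We also characterize the condition $ML^*=k$ for all normal threefolds with Cartier canonical divisor. As a consequence, a conjecture of Flenner, Kaliman and Zaidenberg holds for smooth surfaces with torsion-free Picard group and fails in general.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero. For an affine domain $B$, the ring $ML(B)$ is the intersection of the kernels of all locally nilpotent derivations (LNDs) of $B$. The ring $ML^*(B)$ is the intersection of the kernels of the LNDs that have a slice, and is $B$ if there are none. The group $\operatorname{SAut}(X)$ is generated by the $\mathbb G_a$-actions on $X$. An *$\mathbb A^1$-fibration* is a surjective morphism whose generic fibre is an affine line. A fibre component is *reduced* if it has multiplicity one.

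### Previous results

Dasgupta and Gupta [DG, Theorem 4.6] proved that a three-dimensional affine UFD $B$ satisfies $ML^*(B)=k$ if and only if $B=k^{[3]}$. Sai Krishna [SK] extended this to all characteristics, and to geometrically factorial domains over infinite fields. Gaifullin and Shafarevich [GS] showed that $ML^*(B)=ML(B)$ whenever some LND has a slice.

Without factoriality, the problem is therefore to describe the cylinders $S\times\mathbb A^1$ with trivial Makar-Limanov invariant. Examples come from *Gizatullin surfaces*, the normal affine surfaces with $ML=k$. Bandman and Makar-Limanov [BM2] treated surfaces $\mathbb A^1$-fibred over $\mathbb A^1$ with a single degenerate fibre, assumed reduced. Their work inspired the following conjecture, and proves it for those surfaces.

**Conjecture** [FKZ1, Conjecture 1.1]. *If $S$ is a normal affine surface and $\operatorname{SAut}(S\times\mathbb A^1)$ has an open orbit, then $S\times \mathbb A^1\cong S'\times\mathbb A^1$ for a Gizatullin surface $S'$.*

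Cylinders over smooth $\mathbb A^1$-fibred surfaces have been classified up to isomorphism *over the base curve*, in [FKZ1, FKZ2] for reduced fibres and in [Du2] in general. The invariants in that classification include the positions of the degenerate fibres and the multiplicities of their components.

### New results

For $\rho\ge1$ and $\kappa\ge0$, let $S_{\rho,\kappa}$ be the normalization of the surface
$$x^{\kappa+1}y=z(z^\rho-1)^{\kappa+1}.$$

**Theorem A.** *Let $X=\operatorname{Spec}B$ be a locally factorial affine threefold whose class group is torsion-free. Then $ML^*(B)=k$ if and only if*
$$X\cong\mathbb A^3\qquad\text{or}\qquad X\cong S_{\rho,\kappa}\times\mathbb A^1\quad(\rho\ge1,\ \kappa\ge0).$$
*In the second case $\operatorname{Cl}(X)\cong\mathbb Z^\rho$ and $K_X$ is $\kappa$ times a primitive class. Hence these threefolds are pairwise non-isomorphic, and the pair $(\operatorname{Cl}(X),K_X)$ determines $X$.*

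The case $\operatorname{Cl}(X)=0$ is the Dasgupta–Gupta theorem.

**Theorem B.** *Let $X=\operatorname{Spec}B$ be a normal affine threefold with $K_X$ Cartier. The following are equivalent.*

1. *$ML^*(B)=k$.*
2. *$X\cong S\times\mathbb A^1$, where $S$ has an $\mathbb A^1$-fibration $S\to\mathbb A^1$ in which at most one fibre has no reduced component.*
3. *Some LND of $B$ has a slice, and $\operatorname{SAut}(X)$ has an open orbit.*

**Theorem C.** *If $X$ is a smooth affine threefold with $ML^*=k$, then $\operatorname{SAut}(X)$ acts infinitely transitively on $X$. There are only countably many such threefolds up to isomorphism.*

**Corollary D.** *The conjecture holds for every smooth $S$ with torsion-free Picard group. It fails for the smooth complex surfaces $x^2y=z^m-x$, $m\ge2$.*

For example, let $p$ have $r\geq 1$ distinct roots and let $q$ be squarefree of degree $n\ge2$. Theorems A and B give
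$$\{p(x)y=q(z)\}\times\mathbb A^1\;\cong\;\{xy=z^{r(n-1)+1}-z\}\times\mathbb A^1 .$$
Thus the cylinder does not remember the roots of $p$.

We do not decide whether (2) implies (1) when $K_X$ is not Cartier. We also do not give a complete list when $\operatorname{Cl}(X)$ has torsion.

**Method.** We encode a threefold fibred by planes as a configuration of non-archimedean bidiscs, and we move the bidiscs by polynomial automorphisms. This is modelled on Andersén–Lempert theory [AL], and is related to the interpolation by automorphisms in [FKZ1]. The main step is Proposition 6.1, which replaces the fibration by a different one. The use of an extra variable to extend an LND goes back to [BM2] and [Du1]. The cyclic quotients in Section 5 are variants of surfaces studied in [MM].

## 2. Quoted results

**(F1)** If an LND of $B$ has a slice, then $B=C[w]$, where $C$ is its kernel [Fr], and $ML^*(B)=ML(B)$ [GS, Theorem 1].

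**(F2)** If an affine domain $C$ has no nonzero LND, then $ML(C[w])=C$ [CM, Theorem 3.1].

**(F3)** The kernel of a nonzero LND on a normal affine surface defines a morphism to a smooth affine curve, with generic fibre $\mathbb A^1$. Every fibre of an $\mathbb A^1$-fibration on a normal affine surface is, with its reduced structure, a disjoint union of affine lines [Mi, Ch. 3, §1].

**(F4)** Over any field, a plane automorphism of Jacobian $1$ is a product of *shears* $(Z,W+p(Z))$ and $(Z+p(W),W)$. This follows from the Jung–van der Kulk theorem [vdK], because diagonal maps normalize the group generated by shears and $SL_2$ is generated by shears.

**(F5)** Let $R\supset\mathbb Q$ be a discrete valuation ring. A finitely generated flat $R$-algebra whose two fibres are polynomial rings in two variables is $R^{[2]}$ [Sa].

**(F6)** If LNDs span the tangent space at a smooth point, then its $\operatorname{SAut}$-orbit is open. In dimension at least two, transitivity on the smooth locus implies infinite transitivity there [AFKKZ, Corollary 1.11 and Theorem 0.1].

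## 3. Moving bidiscs

For $c\in k$, put $L_{c,e}=k(((x-c)^{1/e}))$, and let $P_c=\bigcup_eL_{c,e}$ be the Puiseux field. Its valuation $v$ is normalized by $v(x-c)=1$. *Conjugate* means conjugate under $\operatorname{Gal}(P_c/L_{c,1})$.

A *disc* is a set $D(\zeta,r)=\{z\in P_c: v(z-\zeta)\ge r\}$ with $r\in\mathbb Q$. The *unit bidisc* is $D(0,0)^2$. We use the following elementary facts.

- Two discs are nested or disjoint. A disc covered by finitely many discs lies in one of them.
- The minimum of $v(f)$ on the unit disc or bidisc is the least valuation of a coefficient of $f$.
- A nonconstant polynomial maps the unit bidisc onto a disc.
- For a nonconstant polynomial $f$ in one variable, $\{v(f)\ge0\}$ is a finite union of discs.

A *cell of degree $e$ over $c$* is a set
$$\Delta=\varphi\big(D(0,r)\times D(0,0)\big)\subset P_c^2,\qquad \varphi\in\operatorname{Aut}(\mathbb A^2_{L_{c,e}}),$$
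which has exactly $e$ conjugates. Its *volume* is $r+v(\operatorname{Jac}\varphi)$. This is well defined, since an automorphism preserving the unit bidisc has unit Jacobian.

Two cells over $c$ with the same degree $e$ and the same volume differ by an automorphism over $L_{c,e}$ of Jacobian $1$. Indeed, their values of $r$ agree modulo $\frac1e\mathbb Z$, so they differ by some automorphism over $L_{c,e}$. Its Jacobian $J$ is a unit, and we correct it by $\varphi\circ\operatorname{diag}(1,J^{-1})\circ\varphi^{-1}$.

A finite family of cells $\Delta_j$, of degree $e_j$ over $c_j$, is *separated* if the following holds for each $c$. The $\sum_{c_j=c}e_j$ conjugates of the cells over $c$ have pairwise disjoint projections to the first coordinate. These projections are discs.

Fix a finite set $\Sigma\subset k$, and put $R=k[x][(x-c)^{-1}:c\in\Sigma]$.

**Lemma 3.1** (Runge approximation). *For each $c\in\Sigma$, take a finite Galois-stable family of disjoint discs $D_i\subset P_c$, and polynomials $p_i\in P_c[Z]$ depending equivariantly on $i$. For every $N$ there is $p\in R[Z]$ with $v(p-p_i)\ge N$ on every $D_i$.*

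*Proof.* First fix $c$ and one disc $D_1$. Choose centres $\zeta_i$, and number the other discs so that $v(\zeta_i-\zeta_1)$ is non-increasing. For $i>1$ put $\ell_i=(Z-\zeta_i)/(\zeta_1-\zeta_i)$. For some $\epsilon>0$ we have $v(\ell_i-1)\ge\epsilon$ on $D_1$ and $v(\ell_i)\ge\epsilon$ on $D_i$. Also $v(\ell_i)\ge0$ on $D_2,\dots,D_{i-1}$.

Take $h=\prod\ell_i^{n_i}$ with $n_2\ll n_3\ll\cdots$. Then $v(h-1)\ge\epsilon$ on $D_1$, and $v(h)\ge\epsilon$ on the other discs. So $1-(1-h^n)^n$ tends uniformly to $1$ on $D_1$ and to $0$ on the other discs.

Do this for every disc, multiply by $p_i$, and add. This gives an approximation in $P_c[Z]$. Averaging its conjugates gives one in $L_{c,1}[Z]$. Finally, $R$ is dense in $\prod_{c\in\Sigma}L_{c,1}$ by the Chinese remainder theorem. ∎

**Lemma 3.2** (Moving lemma). *Let $(\Delta_j)$ and $(\Delta'_j)$ be separated families with the same $c_j\in\Sigma$ and the same degrees $e_j$. Let $g_j$ be automorphisms over $L_{c_j,e_j}$ of Jacobian $1$ with $g_j(\Delta_j)=\Delta_j'$. For every $N$ there is $g\in\operatorname{Aut}(\mathbb A^2_R)$ of Jacobian $1$ such that, for all $j$, $g(\Delta_j)=\Delta'_j$ and $v(g-g_j)\ge N$ on $\Delta_j$.*

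*Proof.* We begin with a stability property. If $h$ is an automorphism and a polynomial map $h'$ is close enough to $h$ on a cell $\Delta$, then $h'(\Delta)=h(\Delta)$. Polynomial maps are uniformly continuous on bounded sets, so it suffices to check this for $h=\mathrm{id}$ and the unit bidisc. Then $h'$ is congruent to the identity modulo the maximal ideal, and Hensel's lemma applies.

Next, suppose that a family of cells is separated, and prescribe a shear $(Z,W+p_j(Z))$ over $L_{c_j,e_j}$ on its $j$-th cell. By Lemma 3.1, one shear over $R$ approximates all of these. By stability it has exactly the prescribed images. The same holds for shears $(Z+p_j(W),W)$ if the family is separated in the second coordinate. It is therefore enough to factor $(g_j)$ into steps of these two kinds.

By (F4), write the $g_j$ as products of shears. After inserting identities, all these products have the same length and the same alternating pattern. Put $M_j=(x-c_j)^{-N_j+1/e_j}$ with integers $1\ll N_1\ll N_2\ll\cdots$, and let $T_j$ be translation by $(M_j,M_j)$. On the $j$-th cell perform, in order:

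1. $W\mapsto W+M_j$;
2. $Z\mapsto Z+M_j$;
3. $T_j\sigma T_j^{-1}$, for the successive shears $\sigma$ of $g_j$;
4. $Z\mapsto Z-M_j$;
5. $W\mapsto W-M_j$.

The composite is $g_j$. Steps 1 and 5 are allowed because the two given families are separated. The images of $\Delta_j$ under the partial products of $g_j$ are bounded independently of the $N_j$, while the conjugates of the $M_j$ over a given point are arbitrarily far apart. This gives the separation required in steps 2, 3 and 4. ∎

## 4. Fibrations and arcs

Let $X=\operatorname{Spec}B$ be normal, and let $x\in B$ satisfy $B\otimes_{k[x]}k(x)=k(x)[Z_1,\dots,Z_n]$. Put
$$\Omega_c=\{P\in P_c^n: v(f(P))\ge0\text{ for all }f\in B\}.$$
We call the points of $\Omega_c$ *arcs*. Reducing an arc modulo the maximal ideal gives a point of $x^{-1}(c)$, its *centre*. Conjugate arcs have the same centre.

**Lemma 4.1.** *Every point of $x^{-1}(c)$ is the centre of an arc. A function $f\in k(x)[Z_1,\dots,Z_n]$ is regular along $x^{-1}(c)$ if and only if $v(f)\ge0$ on $\Omega_c$. In particular the sets $\Omega_c$ determine $B$.*

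*Proof.* For the first claim, take a branch of a curve through the point that is not contained in the fibre. A function regular along the fibre clearly has $v(f)\ge 0$ on arcs. Otherwise, by normality, $f$ has a pole along a component of the fibre. Then $1/f$ is regular and vanishes at a general point of that component, and $v(f)<0$ on an arc centred there. ∎

Now let $n=2$. A *cellular fibration* consists of a surjection $x:X\to\mathbb A^1$, coordinates $(Z,W)$ on the generic fibre, and a finite set $\Sigma\subset k$, such that:

- for $c\notin\Sigma$, the set $\Omega_c$ is the unit bidisc, so the fibre is a reduced plane;
- there is a separated family $(\Delta_j)$, indexed by the components $E_j$ of the fibres over $\Sigma$, such that the arcs centred on $E_j$ form the union of the conjugates of $\Delta_j$.

The components $E_j$ are then pairwise disjoint. We write $c_j,e_j,\nu_j$ for the base point, degree and volume of $\Delta_j$, and $m_j$ for the multiplicity of $E_j$. We may enlarge $\Sigma$. We may also *rescale* $Z$ by $\prod_{c\in\Sigma}(x-c)^{n_c}$, which adds $n_{c_j}$ to $\nu_j$.

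**Proposition 4.2.** *In a cellular fibration, a change of coordinates of Jacobian $1$ turns $(\Delta_j)$ into any given separated family with the same data $(c_j,e_j,\nu_j)$. Two threefolds having cellular fibrations with the same data are isomorphic.*

*Proof.* Apply Lemma 3.2. An automorphism over $R$ preserves the unit bidisc over each $c\notin\Sigma$. The second claim follows from Lemma 4.1. ∎

A *plane fibration* is a cellular fibration on a smooth $X$ such that
$$E_j\cong\mathbb A^2,\qquad e_j=m_j,\qquad \operatorname{ord}_{E_j}(dx\wedge dZ\wedge dW)=m_j-1+m_j\nu_j. \tag{4.1}$$
These conditions are preserved by rescaling and by Proposition 4.2.

**Proposition 4.3.** *Let $x:S\to\mathbb A^1$ be an $\mathbb A^1$-fibration on a normal affine surface. Then $x$ defines a cellular fibration on $S\times\mathbb A^1$, with $e_j\mid m_j$ and $m_j\nu_j\in\mathbb Z$. If $K_S$ is Cartier, then $m_j\nu_j\equiv1\pmod{m_j/e_j}$. If $S$ is smooth, this is a plane fibration.*

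*Proof.* Let $C=\mathcal O(S)$, and choose a coordinate $z\in C$ on the generic fibre. Using generators of $C$, we see that $\Omega_c(S)$ is a finite disjoint union of discs, and that it is the unit disc for almost all $c$.

Let $D=D(\zeta,r)$ be one of these discs, and let $e$ be the number of its conjugates. By averaging and truncating, we may take $\zeta$ to be a Laurent polynomial in $(x-c)^{1/e}$. Let $m$ be the least multiple of $e$ such that $a=mr$ is an integer. Put $d=m/e$, so that $\gcd(a,d)=1$. The substitution
$$x=c+t^m,\qquad z=\zeta+t^au$$
embeds $C$ in $k[[t]][u]$. The image of $C$ in $k[u]$ is not $k$, since otherwise the generators of $C$ would be integral on a larger disc. So $\operatorname{ord}_t$ is a positive multiple of $\operatorname{ord}_F$ for a component $F$ of $x^{-1}(c)$. All arcs in $D$ are centred on $F$.

We claim that $\operatorname{ord}_t=\operatorname{ord}_F$. Every point of $D$ has at least $e$ conjugates. Hence $\zeta$ generates $L_{c,e}$, and there is $g\in L_{c,1}[z]$ of degree less than $e$ with $g(\zeta)=t^d$. This $g$ has no root in $D$, so $\operatorname{ord}_tg=d$. The minimal polynomial of $\zeta$ has exactly one root in $D$, so its order is congruent to $a$ modulo $d$. Approximating coefficients by elements of $k(x)$ preserves both orders. Since $\gcd(a,d)=1$, the claim follows.

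Thus $F$ has multiplicity $m$, and the substitution is étale at the generic point of $t=0$. It follows that $\operatorname{ord}_F(dx\wedge dz)=m-1+a$.

Non-conjugate discs give different valuations, by Lemma 3.1. Every component occurs, by Lemma 4.1, and the components are disjoint, by (F3). So the arcs centred on $F$ are exactly those in the conjugates of $D$. The cells $D\times D(0,0)$, of volume $a/m$, therefore make $S\times\mathbb A^1$ cellular.

Suppose that $nF$ is Cartier, with $n\geq0$, and let $f$ be a local equation at the centre of the arc $\zeta$. Then $f^m$ is a unit times $(x-c)^n$. So $n/m=v(f(\zeta))\in\frac1e\mathbb Z$, that is, $d\mid n$. If $K_S$ is Cartier, apply this to $n=|m-1+a|$ to get $a\equiv1\pmod d$. If $S$ is smooth, apply it to $n=1$ to get $d=1$. ∎

**Lemma 4.4.** *Let $X$ be a smooth affine threefold, and let $x:X\to\mathbb A^1$ have generic fibre $\operatorname{Spec}k(x)[Z,W]$. Let $E\cong\mathbb A^2$ be a connected component of $x^{-1}(0)_{\rm red}$, of multiplicity $m$. Then the arcs centred on $E$ form the $m$ conjugates of a cell satisfying (4.1).*

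*Proof.* Delete the other components of the fibre. The result $X^\circ$ is affine, being the complement of a Cartier divisor in $X$. Let $\widetilde X$ be its normalization in the extension $t=x^{1/m}$. Locally $x$ is a unit times an $m$-th power, so $\widetilde X\to X^\circ$ is an étale $\mu_m$-cover.

Since $E$ is simply connected, the fibre $t=0$ consists of $m$ disjoint reduced planes, permuted transitively. Delete all but one and apply (F5) over $k[t]_{(t)}$. We obtain coordinates $(u_1,u_2)$ with $(Z,W)=\varphi(u_1,u_2)$ for an automorphism $\varphi$ over $k(t)$. The arcs centred on this plane form the image of the unit bidisc under $\varphi$, and the other planes give its conjugates. Finally,
$$dx\wedge dZ\wedge dW=mt^{m-1}\operatorname{Jac}(\varphi)\,dt\wedge du_1\wedge du_2 .\qquad ∎$$

## 5. Proof of Theorem B

The implication (3) ⇒ (1) follows from (F1).

**(1) ⇒ (2).** By (F1), $X=S\times\mathbb A^1$ and $ML(B)=k$. The surface $S$ is normal. By (F2) and (F3), it maps to a smooth affine curve $Y$ with generic fibre $\mathbb A^1$.

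Some LND of $B$ does not kill $\mathcal O(Y)$. Hence some $\mathbb G_a$-orbit in the smooth locus of $X$ gives a nonconstant map $f:\mathbb A^1\to Y$. It follows that $Y\cong\mathbb A^1$ and that $S\to Y$ is surjective.

Suppose that the fibres over two points $a\ne b$ have no reduced component. Then the polynomials $f-a$ and $f-b$ have only multiple roots. Each accounts for at least $\frac12\deg f$ zeros of $f'$. This contradicts $\deg f'<\deg f$.

**(2) ⇒ (3).** Use the cellular fibration of Proposition 4.3. We may assume that $0\in\Sigma$ and that every fibre over $c\ne0$ has a reduced component. Choose any component $E_0$ over $0$, and one reduced component over each $c\in\Sigma\setminus\{0\}$. Call the remaining components over $\Sigma$ by the names $E_1,\dots,E_\rho$.

Write $m=m_0$, $e=e_0$, $d=m/e$ and $l=d+1-m\nu_0$. Proposition 4.3 gives $d\mid l$. After rescaling, $l\ge0$ and the chosen components over $c\neq 0$ have volume $0$.

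Consider the model
$$\widetilde U=\{\tau y=z^e-1\}\times\mathbb A^1_w,\qquad U=\widetilde U/\mu_m,$$
where $(\tau,y,z,w)$ have weights $(1,-1,-d,l)$. Put
$$x=\tau^m,\qquad Z=\tau^dz,\qquad W=\tau^{-l}w .$$
Then $\mathcal O(U)[1/x]=k[x^{\pm1},Z,W]$. The ring $\mathcal O(\widetilde U)$ is integral over $\mathcal O(U)$. So, taking $\tau=x^{1/m}$, a point lies in $\Omega_0(U)$ exactly when $y,z,w$ are integral at it. Hence $\Omega_0(U)$ consists of the conjugates of
$$\Delta_0=D\big(x^{1/e},\tfrac{d+1}m\big)\times D\big(0,-\tfrac lm\big).$$
Because $d\mid l$, this is a cell of degree $e$. Its volume is $\nu_0$.

By Proposition 4.2, we may take the cell of $E_0$ to be this $\Delta_0$, and the cells of the other chosen components to be unit bidiscs. We remain free to choose $\Delta_1,\dots,\Delta_\rho$, subject to their degrees, their volumes and separation. For every such choice, Lemma 4.1 gives
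$$B=\{f\in\mathcal O(U): v(f)\ge0\text{ on }\Delta_1,\dots,\Delta_\rho\}. \tag{5.1}$$

Choose $\Delta_j=D(M_j,\nu_j-1)\times D(0,1)$, with $M_j$ as in the proof of Lemma 3.2. The function $h=w^m=x^lW^m$ satisfies $v(h)\ge1$ on each of these cells. So $h\in B$ and $B_h=\mathcal O(U)_h$.

The derivation
$$\delta=y^{d-1}\big(ez^{e-1}\partial_\tau+y\,\partial_z\big)$$
of $\mathcal O(\widetilde U)$ is locally nilpotent and $\mu_m$-invariant. It kills $h$ but not $x$. For large $N$, $h^N\delta$ is therefore an LND of $B$ that does not kill $x$. The cylinder $S\times\mathbb A^1$ also has two LNDs spanning the tangent planes of the general fibre of $x$. Now (F6) gives an open orbit. ∎

## 6. Changing the fibration

Call a plane fibration *simple* if $\Sigma=\{0\}$.

**Proposition 6.1.** *Let $x$ be a plane fibration on $X$ in which every fibre over $c\ne0$ has a reduced component. Choose $E_0,E_1,\dots,E_\rho$ as in Section 5, and put $m=m_0$. Let $m'_1,\dots,m'_\rho$ be any positive integers with*
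$$m'_j\equiv-(m+1)\operatorname{ord}_{E_j}(x)\pmod{m^2}. \tag{6.1}$$
*Then $X$ has a simple plane fibration $x'$ with*
$$\operatorname{div}(x')=mH+m_1'E_1+\dots+m'_\rho E_\rho$$
*for a prime divisor $H$ different from $E_1,\dots,E_\rho$.*

*Proof.* We use the model $U$ of Section 5, now with $e=m$ and $d=1$. Put $\alpha_j=\operatorname{ord}_{E_j}(x)/m$ and $\alpha_j'=m'_j/m$. By (6.1),
$$(\alpha_j+\alpha'_j)/m\in-\alpha_j+\mathbb Z,\qquad \alpha_j+\alpha_j'\in\mathbb Z. \tag{6.2}$$

Let $A=k[u_1,u_2]((t^{1/m}))$. Call $f\in A$ *steady*, of *order* $o$ and *slope* $b$, if
$$f=at^{o}(1+bt+t^2f_1),\qquad a\in k^*,\quad b\in k,\quad f_1\in k[u_1,u_2][[t]].$$
The steady elements form a group, on which order and slope are additive. We also use the following remark.

(†) Let $\theta=(x-c)^{1/n}$, let $a,b\in k^*$ and let $N\in\mathbb Z$. Then the disc $D\big(a\theta^{-N}(1+b\theta),\frac{2-N}{n}\big)$ has $n$ pairwise disjoint conjugates, and $v=-N/n$ on them.

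This holds because the exponents $-N$ and $1-N$ are coprime.

**Step 1: placing the cells.** For $1\le j\le\rho$ we make the following choices, often omitting the index $j$.

Let $\tau\in A$ be an $m$-th root of $c_j+t^{m_j}$. It is steady of order $\alpha$. Let $b$ be its slope. Fix a positive $\gamma\in l\alpha+\mathbb Z$. Then choose $\zeta_j\in\alpha_j+\mathbb Z$ with $1\ll\zeta_1\ll\zeta_2\ll\cdots$. Finally choose $\lambda\in k$ so that
$$\lambda+b\neq0,\qquad m\lambda-b\neq0,\qquad \lambda+\zeta(2m\lambda-b)/\alpha'\neq0. \tag{6.3}$$
Each condition excludes one value of $\lambda$. Define $\psi_j:\mathcal O(\widetilde U)\to A$ by this $\tau$ and
$$z=t^{-\zeta}(1+\lambda t+t^pu_1),\qquad w=t^\gamma(1+t^2u_2),\qquad y=(z^m-1)/\tau,$$
where the integer $p$ is determined by
$$(\alpha-\zeta+p)+(\gamma-l\alpha+2)=m_j\nu_j .$$
Since $\zeta$ is large, $p\ge2$.

The elements $Z=\tau z$ and $W=\tau^{-l}w$ are affine-linear in $u_1$ and $u_2$ respectively, with coefficients in $k((t))=L_{c_j,m_j}$. As $(u_1,u_2)$ runs over the unit bidisc, they sweep out a product of discs $\Delta_j$ of volume $\nu_j$. The slope of $Z$ is $\lambda+b\ne0$. By (†), $\Delta_j$ has $m_j$ conjugates, with disjoint first projections. On them $v(Z)=(\alpha_j-\zeta_j)/m_j$. These values are negative and distinct, whereas $v(Z)\ge0$ on the arcs of $U$. So the whole family is separated, and we may use these cells in (5.1).

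The affine variety $X\setminus(E_1\cup\dots\cup E_\rho)$ has the same arcs as $U$, so it equals $U$. Moreover,
$$\operatorname{ord}_{E_j}f=\operatorname{ord}_t\psi_j(f)\qquad(f\in\mathcal O(U)). \tag{6.4}$$
Indeed, both sides equal $m_j\min_{\Delta_j}v(f)$. For the left side, this is because $f^{m_j}/(x-c_j)^{\operatorname{ord}_{E_j}f}$ is regular near $E_j$ and does not vanish identically on it.

**Step 2: an approximation.** Put $s=t(1+t^2u_2)^{1/\gamma}$, so that $w=s^\gamma$. Fractional powers are defined by the binomial series.

*Claim. Let $q_j\in A$ be steady of order $-\beta_j<0$ and of nonzero slope. Assume that the ratios $\beta_j/\gamma_j$ are distinct. Let $T\subset\prod_jk[u_1,u_2]((t))$ be the $t$-adic closure of the $k$-algebra generated by $Q=(q_j^m)_j$ and $V=(w_j^m)_j$. Then $T$ contains $(s_j^{r_j}q_j^{\,i})_j$ whenever $i\in\mathbb Z$ and all $r_j-i\beta_j$ are integers.*

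For the proof of the claim only, number the factors so that $\beta_j/\gamma_j$ decreases. Let $G_j$ be the monomial $Q^{m\gamma_j}V^{m\beta_j}$, scaled to have leading coefficient $1$ in the $j$-th factor. It has order $0$ in that factor and positive order in all later factors.

Suppose that the idempotents $\varepsilon_1,\dots,\varepsilon_{j-1}$ of the first $j-1$ factors lie in $T$. Put $G=(1-\varepsilon_1-\dots-\varepsilon_{j-1})G_j$. Then $1-(1-G^n)^n$ converges to $\varepsilon_j$. By induction, $T$ is a product $\prod T_j$, and we may work in one factor.

If an element $1+O(t)$ lies in $T_j$, then so do all its rational powers. Since $q$ has nonzero slope and $w$ has slope zero, $\pi=G_j-1$ has the form $at+O(t^2)$ with $a\in k^*$. Now consider, in turn,
$$Q\pi^{m\beta},\qquad V\pi^{-m\gamma}=(s/\pi)^{m\gamma},\qquad Qs^{m\beta}=(qs^\beta)^m .$$
Each is a nonzero constant times $1+O(t)$. The first shows that $\pi^{-1}\in T_j$. The second then shows that $s^{\pm1}\in T_j$. The third shows that $(qs^\beta)^{\pm1}\in T_j$. Since $s^rq^i=s^{r-i\beta}(qs^\beta)^i$, the claim follows.

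**Step 3: two automorphisms of $U$.** Put
$$\xi=2\zeta+(\alpha+\alpha')/m .$$
By (6.2), $\xi\in\alpha+\mathbb Z$. Also $\xi\ge\zeta+2$.

Under $\psi_j$, the function $y$ is steady of order $-(m\zeta+\alpha)$ and slope $m\lambda-b\neq0$. The claim applies to $q=y$, because the $\zeta_j$ grow rapidly. It gives $h_1\in k[y^m,w^m]$ with $\psi_j(yh_1)$ arbitrarily close to $s_j^{-\xi_j}$ for all $j$. Put
$$z_1=z+yh_1,\qquad \tau_1=(z_1^m-1)/y .$$
Then $(\tau_1,y,z_1,w)$ defines a $\mu_m$-equivariant automorphism of $\widetilde U$, with inverse given by $-h_1$. Under $\psi_j$, the function $z_1$ is steady of order $-\xi$ and slope $0$. So $\tau_1$ is steady of slope $b-m\lambda\ne0$ and of order
$$-m\xi+m\zeta+\alpha=-(m\zeta+\alpha').$$

Apply the claim again, with $q=\tau_1$, $i=1-2m$ and $r=-\xi$. The integrality condition holds because $\xi+\alpha'\in\mathbb Z$. We get $h_2\in k[\tau_1^m,w^m]$ with $\psi_j(\tau_1^{2m-1}h_2)$ arbitrarily close to $s_j^{-\xi_j}$. Put
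$$z_2=z_1-\tau_1^{2m-1}h_2,\qquad y_2=(z_2^m-1)/\tau_1 .$$
Again $(\tau_1,y_2,z_2,w)$ defines an equivariant automorphism of $\widetilde U$. Under $\psi_j$, the function $z_2$ is arbitrarily close to $z$, so it is steady of order $-\zeta$ and slope $\lambda$. Therefore $y_2$ is steady of order $\alpha'$ and slope $2m\lambda-b$.

**Step 4: the new fibration.** Put
$$x'=y_2^m,\qquad Z'=z_2/y_2,\qquad W'=y_2^lw .$$
By (6.4), $\operatorname{ord}_{E_j}x'=m'_j>0$. Hence $x'\in B$, and
$$B[1/x']=\mathcal O(U)[1/x']=k[x'^{\pm1},Z',W'].$$
The divisor $y_2=0$ in $\widetilde U$ consists of $m$ disjoint reduced planes, freely permuted by $\mu_m$. So the divisor of $x'$ on $U$ is $mH$, with $H\cong\mathbb A^2$.

The function $x'^{\,m_j}/(x-c_j)^{m_j'}$ is regular near $E_j$. Its image under $\psi_j$ is steady of order $0$, so by (6.4) it restricts to a nonzero constant on $E_j$. Hence the closure of $H$ does not meet $E_j$. Thus $x'^{-1}(0)$ is the disjoint union of the planes $H,E_1,\dots,E_\rho$, with the required multiplicities. Lemma 4.4 supplies cells satisfying (4.1). It remains to show that $Z'$ separates them.

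Let $\theta$ be an $m_j'$-th root of $\psi_j(x')$. It is steady of order $1$ and slope $(2m\lambda-b)/\alpha'$. Put $N=\zeta+\alpha'\in\mathbb Z$. Then $\psi_j(Z')\theta^N$ is steady of order $0$. Its slope is $\lambda+\zeta(2m\lambda-b)/\alpha'$, which is nonzero by (6.3). So
$$\psi_j(Z')=a\theta^{-N}\big(1+b'\theta+O(\theta^2)\big),\qquad a,b'\in k^* .$$

Consider an arc for $x'$ centred on $E_j$. On it, $x-c_j$ is nonzero and has positive valuation. The same formal curve can therefore be viewed as an arc for $x$, and after conjugation it lies in $\Delta_j$. So it is obtained from $\psi_j$ by substituting an element of positive valuation for $t$ and integral elements for $u_1,u_2$. Under this substitution, $\theta$ becomes an $m'_j$-th root of $x'$.

By (†), the values of $Z'$ on these arcs lie in $m'_j$ disjoint conjugate discs. Each of the $m_j'$ conjugate cells of $E_j$ projects onto a disc, hence into one of these discs. The Galois group permutes both sets transitively, so different cells go to different discs. On these discs,
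$$v(Z')=-\frac1m-\frac{\zeta_j}{m'_j},$$
and these values are distinct for distinct $j$.

Finally, on an arc centred on $H$ we have $v(z_2-\eta)\ge1/m$ for some $\eta\in\mu_m$. So $Z'$ lies in one of the $m$ disjoint conjugates of $D(x'^{-1/m},0)$, on which $v(Z')=-1/m$. The same counting argument applies to the cells of $H$. Hence the family is separated. ∎

## 7. Proof of Theorem A

For a simple plane fibration, the complement of the zero fibre is $\mathbb G_m\times\mathbb A^2$. Hence
$$\operatorname{Cl}(X)=\Big(\bigoplus_{j=0}^\rho\mathbb ZE_j\Big)\Big/\mathbb Z\sum_j m_jE_j,\qquad K_X=\sum_j(m_j-1+m_j\nu_j)E_j. \tag{7.1}$$

**The listed threefolds.** Normalization does not change the sets $\Omega_c$. For $S_{\rho,\kappa}$ we therefore find the unit disc over each $c\neq0$, and
$$\Omega_0=D(0,\kappa+1)\ \sqcup\bigsqcup_{\eta^\rho=1}D(\eta,1).$$
By the proof of Proposition 4.3, the zero fibre consists of $\rho+1$ disjoint reduced lines. So $S_{\rho,\kappa}$ is smooth. Its cylinder has a simple plane fibration with all multiplicities $1$ and with volumes $\kappa+1,1,\dots,1$. Formula (7.1) gives the stated class group and canonical class. Theorem B gives $ML^*=k$.

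**The converse.** Let $X$ be locally factorial, with torsion-free class group and $ML^*=k$. Write $X=S\times\mathbb A^1$ as in Theorem B. The surface $S$ is locally factorial. By (F3), each point of $S$ lies on a smooth curve, and this curve is a Cartier divisor. So $S$ is smooth.

By Propositions 4.3 and 6.1, $X$ has a simple plane fibration. By (7.1), $\gcd(m_0,\dots,m_\rho)=1$. If $\rho=0$, there is one cell, of degree $1$, and we may rescale its volume to $0$. Proposition 4.2 then gives $X\cong\mathbb A^3$. Assume from now on that $\rho\ge1$.

*Step 1: some multiplicity can be made equal to $1$.* Any component $E_i$ can play the role of $E_0$ in Proposition 6.1. Apply the proposition $n\geq1$ times, first to $E_i$ and then each time to the new component $H$. This keeps $m_i$, and replaces each other $m_j$ by any positive integer congruent to
$$(-1)^n(1+nm_i)\,m_j\pmod{m_i^2}.$$
We obtain two operations.

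(a) Taking $n=2m_i$, we can add arbitrary nonnegative multiples of $m_i^2$ to the other multiplicities.

(b) Suppose that $m_i$ is odd and coprime to $m_j$. The parity of $n$ and its residue modulo $m_i$ can be chosen independently. So we can replace $m_j$ by any positive integer congruent to $\pm m_j$ modulo $m_i$. The multiplicities other than $m_i$ and $m_j$ may also change.

Let $g=\gcd(m_1,\dots,m_\rho)$, which is coprime to $m_0$. By (a), we can add any sufficiently large multiple of $g^2$ to $m_0$ while fixing the other multiplicities. By Dirichlet's theorem, we may thus assume that $m_0$ is odd and coprime to $m_1$.

If $m_0>1$, let $r$ be the remainder of $m_1$ modulo $m_0$. By (b), replace $m_1$ by whichever of $r$ and $m_0-r$ is odd. Then exchange the indices $0$ and $1$. The new $m_0$ is smaller, odd, and coprime to the new $m_1$. Repeating this, we reach $m_0=1$.

*Step 2: every basis of $\operatorname{Cl}(X)$ occurs.* Call an ordered basis of $\operatorname{Cl}(X)$ *geometric* if it has the form $(E_1,\dots,E_\rho)$ for a simple plane fibration with $m_0=1$. By Step 1 there is a geometric basis. Permutations of a geometric basis are geometric.

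When $m=1$, condition (6.1) is vacuous. So for any positive integers $n_2,\dots,n_\rho$ there is a simple plane fibration with zero fibre $H+E_1+\sum_{j\ge2}n_jE_j$. Letting $E_1$ play the role of $E_0$, we see that
$$\Big(-E_1-\sum_{j\ge2}n_jE_j,\ E_2,\dots,E_\rho\Big)$$
is geometric. Two such operations add an arbitrary integer combination of $E_2,\dots,E_\rho$ to $E_1$. With a third, we can change the sign of $E_1$. These operations and the permutations generate $GL_\rho(\mathbb Z)$. So every basis is geometric.

*Step 3: conclusion.* Choose a geometric basis with $K_X=\kappa E_1$ and $\kappa\ge0$. Apply Proposition 6.1 once more, to make all multiplicities $1$ while keeping $E_1,\dots,E_\rho$. By (7.1),
$$K_X=\sum_{j\ge1}(\nu_j-\nu_0)E_j .$$
Rescale so that $\nu_0=1$. The volumes are then $1,\kappa+1,1,\dots,1$. Proposition 4.2 gives $X\cong S_{\rho,\kappa}\times\mathbb A^1$. ∎

## 8. Proofs of Theorem C and Corollary D

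*Proof of Theorem C.* By Theorem B and Propositions 4.3 and 6.1, $X$ has a simple plane fibration. By Proposition 4.2, the finitely many pairs $(m_j,\nu_j)\in\mathbb N\times\mathbb Q$ determine $X$. This proves countability.

We next show that any two points of a fibre component $E$ are related by an automorphism of $X$. Enlarge $\Sigma$ so that $E$ has a cell $\Delta$. By (4.1), $\Delta$ is the image of the unit bidisc under an automorphism $\varphi$ over $L_{c,e}$. The centre of $\varphi(u)$ depends only on the reduction of $u$ in $k^2$, and every point of $E$ is such a centre.

Let $a\in k^2$. Apply Lemma 3.2 to the map $\varphi(u)\mapsto\varphi(u+a)$ on $\Delta$, and to the identity on the other cells. By Lemma 4.1 we obtain an automorphism of $X$. For a close enough approximation, it sends the centre of $\varphi(u)$ to the centre of $\varphi(u+a)$. This proves the assertion.

The open orbit $O$ of $\operatorname{SAut}(X)$ is invariant under $\operatorname{Aut}(X)$. So $X\setminus O$ is a finite union of fibre components. Each of them is invariant under every $\mathbb G_a$-action, because $\mathbb G_a$ is connected.

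But the construction of $h^N\delta$ in Section 5 applies to our fibration, with any component of the zero fibre as $E_0$. This action does not preserve $E_0$, since neither $h$ nor $\delta\tau=mz^{m-1}$ vanishes identically on a component of $\tau=0$. It preserves no fibre over $c\ne0$ either, since its general orbit meets all fibres. So $O=X$, and (F6) finishes the proof. ∎

*Proof of Corollary D.* An open orbit forces $ML=k$, and hence $ML^*=k$ for a cylinder. By Theorem A, the first assertion follows once we check that $S_{\rho,\kappa}$ is a Gizatullin surface.

Let $C$ be its coordinate ring, and put $r=x/(z^\rho-1)$. Then
$$z=yr^{\kappa+1},\qquad x=r(z^\rho-1).$$
So $r$ is integral over $C_y$, and $C_y=k[y^{\pm1},r]$. For large $N$, $y^N\partial_r$ is an LND of $C$ that does not kill $x$. There is also an LND with kernel $k[x]$. Hence $ML(C)=k$.

Now let $k=\mathbb C$ and $S=\{x^2y=z^m-x\}$, with $m\ge2$. This is a smooth hypersurface, so $K_S=0$. The only degenerate fibre of $x$ is $m$ times the line $x=z=0$, so $\operatorname{Pic}(S)=\mathbb Z/m$. By Theorems B and C, $\operatorname{SAut}(S\times\mathbb A^1)$ acts transitively.

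If $S\times\mathbb A^1\cong S'\times\mathbb A^1$, then $S'$ is smooth, $K_{S'}=0$ and $\operatorname{Pic}(S')=\mathbb Z/m$. A smooth affine surface with trivial Makar-Limanov invariant and trivial canonical bundle has the form $xy=p(z)$ with $p$ squarefree ([BM1]; see also [Da]). Such a surface has free Picard group, by (7.1). So $S'$ is not a Gizatullin surface. ∎

For $m=2$, the open orbit in this example can also be deduced from the torsor descriptions in [Du2] and the lifting of LNDs to line bundles in [BM2].
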